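\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Xres}{X^{\mathrm{sp}}_{\mathrm{res}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hydrogen-like resolvents on both sides of threshold}
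\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Schr\"odinger operator with an attractive Coulomb-like potential on an asymptotically conic manifold. Sussman proved that, for real $E\geq 0$, the output of the limiting resolvent is an explicit oscillation times a polyhomogeneous function on a blow-up, with logarithms allowed at the transition face. We show that the logarithms never occur. This follows from a stronger statement: near $E=0$, the output is a combination of one Whittaker function and its derivative, with coefficients that are smooth before any blow-up. We extend this description to complex and negative $E$, where the coefficients depend holomorphically on a second variable $q=e^{2\pi i\nu}$, $\nu$ being the effective quantum number. It holds on every compact set of $q$ on which $1-qS$ is invertible, where $S$ is the zero-energy scattering matrix. This range is optimal: we prove that the spectrum of $S$ is exactly the set of limit points of $1/q$ along the eigenvalues of $P$.
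\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An outgoing wave in the potential $-\Z/r$, $\Z>0$, oscillates like $e^{i\sigma r}r^{i\Z/2\sigma}$ at energy $E=\sigma^2>0$, and like $e^{2i\sqrt{\Z r}}$ at energy zero. Sussman \cite{Sus} showed that the Liouville--Green phase joins these two behaviors to all orders, with no symmetry assumption on the lower-order terms of the operator. Once that phase is factored out, the resolvent output has full asymptotic expansions on a space in which the corner $\{E=0,\ r=\infty\}$ has been blown up.

That theorem leaves two things undecided. Its expansion in the transitional regime $r\sim 1/E$ may contain logarithms, and the appendix of \cite{Sus} suggests that they are present in general. Also, it concerns only real $E\geq0$. Here we settle both matters by changing the ansatz.

The blow-up is needed because the local frequency $\sqrt{E+\Z/r}$ is singular at the turning point $1/r=-E/\Z$. For $E>0$ this point lies outside the manifold, but it reaches the boundary as $E\to0$. The classical remedy for a turning point, due to Langer and Olver \cite[Chapters 11--12]{Olv}, is to replace the exponential by
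\begin{equation}\label{eq:ansatz}
a\,w+b\,\partial_r w,
\end{equation}
where $w$ solves a model equation with the same turning point. We take $w$ to be a Whittaker function. It turns out that $a$ and $b$ are then smooth in $E$, $1/r$, and the angles. Everything singular about the low-energy limit is contained in $w$, which has no logarithms.

For $E<0$ the turning point is inside the manifold, and an outgoing wave comes back. During the round trip it is multiplied by $q=e^{2\pi i\nu}$, where $\nu\approx\Z/2\sqrt{-E}$. It is then scattered outward again, at almost zero energy, by a unitary operator $S$ on the sphere at infinity. Summing over all round trips gives $(1-qS)^{-1}$. For finitely many channels, this picture is Seaton's quantum defect theory \cite{Sea}. We prove that it is correct, to all orders, for the full partial differential operator.

\subsection{Technical introduction}

Low-energy limits for slowly decaying attractive potentials on $\R^n$ were studied by Yafaev \cite{Yaf} and Nakamura \cite{Nak}. Fournais and Skibsted \cite{FS} expanded the resolvent in powers of $E$, between weighted spaces, in sectors $0<\arg E<\pi-\epsilon$. Radiation condition bounds in such sectors are due to Skibsted \cite{Ski} and, recently and with less regularity, to Ito and Tagawa \cite{IT}. Derezi\'nski and Skibsted \cite{DS} and Frank \cite{Fra} studied the zero-energy scattering matrix. These works allow many more potentials than we do, but they do not give full expansions at spatial infinity. For those, the best previous result known to us is \cite{Sus}. See \cite{SusT} and \cite{Dun} for recent work on the underlying ODEs.

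Our hypotheses are those of \cite[Theorem 1.2]{Sus}. Let $X$ be a compact connected manifold-with-boundary of dimension $n\geq2$, with a collar, a compatible boundary-defining function $x=1/r$, and a metric $h$ on $\partial X$. Let $g$ be a metric on $X^\circ$ which near $\partial X$ has the form
\begin{equation}\label{eq:metric}
g=(1-a_{00}x)\frac{\mathrm dx^2}{x^4}+\frac{h}{x^2}+\frac{\omega\odot\mathrm dx}{x^2}+\frac{h_1}{x}+x^2C^\infty(X;{}^{\mathrm{sc}}\mathrm{Sym}^2T^*X).
\end{equation}
Here $a_{00}\in\R$, and $\omega$ and $h_1$ are a one-form and a symmetric two-tensor on $\partial X$.\footnote{Our sign for $a_{00}$ is the one used in the phase and in the proofs of \cite{Sus}; see \S1.2 and Proposition 6.2 there. The metric displayed in the statement of \cite[Theorem 1.2]{Sus} has the opposite sign.} Put
\[
P=\triangle_g-\Z x+V,\qquad \Z>0,\quad V\in x^2C^\infty(X;\R),
\]
with $\triangle_g\geq0$. We write $R(E)=(P-E)^{-1}$, which means $R(E+i0)$ if $E>0$. The lower half-plane is obtained by complex conjugation.

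For $E\neq0$ with $\Im E\geq0$, let $\kappa=\sqrt{-E}$ lie in the closed fourth quadrant, and set
\[
\zeta=\Z-a_{00}E,\qquad \nu(E)=\frac{\zeta}{2\kappa},\qquad q(E)=e^{2\pi i\nu}.
\]
Then
\begin{equation}\label{eq:Imnu}
\Im\nu=\frac{\Z-a_{00}|E|}{2|E|^{1/2}}\,\sin\frac{\pi-\arg E}{2}.
\end{equation}
So for small $E$ we have $|q|\leq1$, and $q$ is exponentially small unless $\arg E$ is close to $\pi$. Our model function is
\begin{equation}\label{eq:w}
w(r,E)=-2\pi i\,\frac{e^{i\pi\nu}}{\Gamma(\nu)}\,W_{\nu,1/2}(2\kappa r),\qquad \partial_r^2w+(E+\zeta x)w=0,
\end{equation}
where $W$ is Whittaker's function. Its zero-energy counterparts are
\[
w_0^+=i\pi\sqrt{\Z r}\,H_1^{(1)}(2\sqrt{\Z r}),\qquad w_0^-=i\pi\sqrt{\Z r}\,H_1^{(2)}(2\sqrt{\Z r}).
\]

Let $X_{1/2}$ be $X$ with $x^{1/2}$ as boundary-defining function. Let $\W$ be the space of $u\in C^\infty(X^\circ)$ that near $\partial X$ have the form
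\[
u=x^{(n-1)/2}(A_+w_0^++A_-w_0^-),\qquad A_\pm\in C^\infty(X_{1/2}).
\]
We call $A_+|_{\partial X}$ and $A_-|_{\partial X}$ the \emph{outgoing} and \emph{incoming data} of $u$. Given $f$ in the Schwartz space $\Sch(X)$ and $\alpha\in C^\infty(\partial X)$, there is a unique $u\in\W$ with $Pu=f$ and incoming data $\alpha$ (see \S\ref{sec:zero}). We write it as $u=R_0f+\Pi\alpha$, and its outgoing data as $\F f+S\alpha$. The \emph{zero-energy scattering matrix} $S$ is unitary on $L^2(\partial X)$. Define
\[
\Q=\{q\in\C:\ 1-qS\text{ is invertible on }L^2(\partial X)\}.
\]
This open set contains every $q$ with $|q|\neq1$. For open $U\subset\C$ and $E_0>0$, let
\[
\Omega_U=\{E:\ 0<|E|<E_0,\ \Im E\geq0,\ q(E)\in U\}.
\]

Suppose that $U\Subset\Q$, and let $\phi$ be a smooth family on $\Omega_U$ with values in a Fr\'echet space $\mathcal X$. We call $\phi$ \emph{regular} if there are holomorphic maps $\phi_k:\Q\to\mathcal X$ such that
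\begin{equation}\label{eq:regular}
\phi(E)\sim\sum_{k\geq0}E^k\phi_k(q(E))
\end{equation}
in the following sense. For each seminorm and all $j,N$, the derivatives of order at most $j$ (in $\Re E$ and $\Im E$) of $\phi-\sum_{k<M}E^k\phi_k(q(E))$ are $O(|E|^N)$ on $\Omega_U$ once $M$ is large. We call $\phi$ \emph{negligible} if this holds with all $\phi_k=0$.

\begin{theorem}[Main theorem, informally]
Wherever $1-qS$ is invertible, the resolvent output has the form \eqref{eq:ansatz}, with coefficients smooth in $E$ and holomorphic in $q$.
\end{theorem}

The exact statement is as follows.

\begin{theorem}[Main theorem]\label{thm:main}
Let $U$ be an open neighborhood of $0$ with compact closure in $\Q$. If $E_0$ is small enough, then $\Omega_U$ contains no eigenvalue of $P$, and for each $f\in\Sch(X)$ there are regular families $a,b:\Omega_U\to C^\infty(X)$ and $s:\Omega_U\to\Sch(X)$ such that
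\begin{equation}\label{eq:main}
R(E)f=x^{(n-1)/2}\big(a\,w+b\,\partial_rw\big)+s,\qquad E\in\Omega_U.
\end{equation}
To leading order, with $q=q(E)$,
\begin{equation}\label{eq:leading}
R(E)f=R_0f+q\,\Pi(1-qS)^{-1}\F f+O(|E|)\quad\text{in }\Sch'(X).
\end{equation}
The set $\Q$ cannot be enlarged: if an open set $U$ is not contained in $\Q$, then $\Omega_U$ contains eigenvalues of $P$ for every $E_0>0$.
\end{theorem}

Any disc $\{|q|<c\}$ with $c<1$ is an allowed $U$. By \eqref{eq:Imnu}, the theorem therefore always covers all small $E$ outside of the cusp
\[
\{\Re E<0,\ \Im E<\epsilon|E|^{3/2}\},
\]
for any $\epsilon>0$. In a sector, $q$ is negligible, and we get:

\begin{corollary}[Asymptotics in a sector]\label{cor:sector}
On $\{0\leq\arg E\leq\pi-\epsilon\}$, and in particular on the positive real axis, the families $a,b,s$ are smooth down to $E=0$, with Taylor series in powers of $E$.
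\end{corollary}

Next we compare with \cite{Sus}. For $E=\sigma^2\geq0$ with $\zeta>0$, set
\begin{equation}\label{eq:Phi}
\Phi=r\sqrt{E+\zeta x}+\frac{\zeta}{\sigma}\operatorname{arcsinh}\frac{\sigma}{\sqrt{\zeta x}},\qquad
R(E+i0)f=e^{i\Phi}x^{(n-1)/2}(E+\Z x)^{-1/4}u_0.
\end{equation}
Let $\Xres$ be the blow-up of $[0,\infty)_E\times X$ at $\{0\}\times\partial X$, with $\varrho_{\mathrm{tf}}=(E+\Z x)^{1/2}$ defining the front face tf. Its other faces are bf, over $x=0$, and zf, over $E=0$. Sussman proved that $u_0$ is polyhomogeneous on $\Xres\cap\{\zeta>0\}$. The index set is $\N$ at bf and zf, while at tf the terms $\varrho_{\mathrm{tf}}^k\log^l\varrho_{\mathrm{tf}}$ with $l\leq k/2$ are allowed.

\begin{corollary}[No logarithms]\label{cor:smooth}
For every $f\in\Sch(X)$, we have $u_0\in C^\infty(\Xres\cap\{\zeta>0\})$. Moreover, $u_0|_{\mathrm{tf}\cup\mathrm{bf}}$ is the pull-back of a smooth function of $(\sigma,y)$, $y\in\partial X$.
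\end{corollary}

The second sentence answers the resolvent version of a question posed after \cite[Corollary 1.3]{Sus}. The optimality in Theorem \ref{thm:main} comes from the following form of Seaton's theorem. We know of no earlier proof of it in this generality. Let
\[
\Sigma=\{\mu\in\R:\ e^{-2\pi i\mu}\in\spec S\}=\{\mu\in\R:\ e^{2\pi i\mu}\notin\Q\}.
\]

\begin{theorem}[Quantum defects]\label{thm:seaton}\leavevmode
\begin{enumerate}
\item[(a)] If $E_j\to0$ are eigenvalues of $P$, then $\dist(\nu(E_j),\Sigma)\to0$.
\item[(b)] For each $\mu\in\Sigma$, there are eigenvalues $E^{(k)}$ of $P$ with $\nu(E^{(k)})=k+\mu+o(1)$ as $k\to\infty$ in $\N$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:compact}, $S+e^{-2\pi i\sqrt{\triangle_h}}$ is compact. If $\partial X$ is the round unit sphere, then $S-(-1)^{n-1}$ is compact, so $\C\setminus\Q$ is a countable set with at most one limit point. In that case Theorem \ref{thm:main} also describes the resolvent on the negative real axis, between the clusters of eigenvalues.
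\end{remark}

\begin{remark}
The proof uses the main theorem of \cite{Sus}, but only through a bound at positive energy in which any power of $1/E$ may be lost (Proposition \ref{prop:input}).
\end{remark}

Some things are not done here. As in \cite{Sus}, $\Z$ and $a_{00}$ are constant, the potential has no local singularities, and we describe outputs rather than the Schwartz kernel. Also, we give no asymptotics when $q(E)$ approaches $\C\setminus\Q$, and Theorem \ref{thm:seaton} does not count multiplicities.

\subsection{Preliminaries and outline}

Inner products are linear in the first slot. We fix a closed collar $\hat X=[0,x_0]\times\partial X$ with $x_0\leq1$, and a cutoff $\chi(x)$ supported in $x<x_0$ and equal to $1$ near $x=0$. We also fix $\chi_0\in C_{\mathrm c}^\infty(-2,2)$ equal to $1$ on $[-1,1]$. ``Flat'' means vanishing to infinite order.

The operator $P$ has essential spectrum $[0,\infty)$ and no positive eigenvalues \cite{Mel}. Its negative spectrum is discrete, with Schwartz eigenfunctions. Suppose that $|E|\leq1$ and $d=\dist(E,\spec P)>0$. For each seminorm $p$ of $\Sch(X)$ there are a seminorm $p'$ and constants $C,M$ with
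\begin{equation}\label{eq:crude}
p(R(E)f)\leq C(1+d^{-1})^Mp'(f).
\end{equation}
This follows by induction from $\|R(E)\|_{L^2\to L^2}=d^{-1}$, elliptic regularity, and the identity $r^kR(E)=R(E)r^k+R(E)[P,r^k]R(E)$.

We use Borel's lemma for Fr\'echet-valued series. Since $\partial_E^jq=O(|E|^{-3j/2})$, it shows that every series \eqref{eq:regular} is the series of a regular family. The negligible families form a Fr\'echet space, which is preserved by multiplication by $1/E$.

In \S\ref{sec:whit} we rewrite the PDE as a system for $a$ and $b$. Section \ref{sec:zero} treats zero energy. In \S\ref{sec:quasi} we solve $(P-E)u=f$ up to a negligible error. Section \ref{sec:below} proves Theorem \ref{thm:seaton}(a), and \S\ref{sec:proof} removes the error and deduces the remaining results. The estimates on $w$ are proved in Appendix \ref{ap:model}.

\section{The Whittaker perspective}\label{sec:whit}

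Primes denote $\partial_r=-x^2\partial_x$. We need three facts about $w$.

\begin{proposition}\label{prop:model}
The following hold for $r\geq1$ and small $E\neq0$ with $\Im E\geq0$.
\begin{enumerate}
\item[(i)] Each derivative of $w$ in $(E,r)$ is $O(r^M|E|^{-M})$ for some $M$.
\item[(ii)] There are functions $w_k^\pm(r)$, all of whose derivatives are polynomially bounded and with $w_0^\pm$ as above, such that
\[
w\sim\sum_{k\geq0}E^k(w_k^++q\,w_k^-).
\]
That is, for all $j,N$ and all large $M$, there is an $M'$ such that the derivatives of order at most $j$ of the remainder after $M$ terms are $O(|E|^Nr^{M'})$.
\item[(iii)] For $E>0$, put $\rho=(E+\zeta x)^{1/2}$, $\varepsilon=2\rho/\zeta$, and $\theta=\zeta x/\rho^2$. Then
\[
w=(1-q)\,e^{i\Phi}\varepsilon^{-1/2}m(\varepsilon,\theta),
\]
where $m\in C^\infty([0,\infty)\times[0,1])$ and $m(0,\theta)=\sqrt{2\pi}\,e^{-i\pi/4}$.
\end{enumerate}
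\end{proposition}

By (i) and (ii), multiplication by $\chi w$ or $\chi w'$ preserves the regular $\Sch(X)$-valued families, and acts on their series as multiplication by the series of $\chi w$ or $\chi w'$.

In coordinates $(r,y)$, the form \eqref{eq:metric} gives $g^{rr}=1+a_{00}x+O(x^2)$. The other entries of $g^{-1}$ lie in $x^2C^\infty$, and $\sqrt{\det g}$ is $r^{n-1}$ times a smooth positive function of $(x,y)$. Therefore, on $\hat X$,
\begin{equation}\label{eq:L}
x^{-(n-1)/2}(P-E)x^{(n-1)/2}=-g^{rr}L,\qquad L=\partial_r^2+p+x^2(A\partial_r+B),
\end{equation}
where $p=E+\zeta x$. Here $A$ and $B$ are differential operators on $\partial X$ that depend smoothly on $x$, and $B$ is affine in $E$. Since $w''=-pw$, we have
\begin{align*}
(aw+bw')'&=(a'-pb)w+(a+b')w',\\
(\partial_r^2+p)(aw+bw')&=(a''-p'b-2pb')w+(2a'+b'')w'.
\end{align*}
It follows that $L(aw+bw')=x^2\big(L_1(a,b)\,w+L_2(a,b)\,w'\big)$, where
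\begin{align}
L_1(a,b)&=2E\partial_xb+\zeta(2x\partial_x+1)b+\partial_x(x^2\partial_xa)-A(x^2\partial_xa+pb)+Ba,\label{eq:L1}\\
L_2(a,b)&=-2\partial_xa+\partial_x(x^2\partial_xb)+A(a-x^2\partial_xb)+Bb.\label{eq:L2}
\end{align}
The same computation holds at $E=0$ with $w_0^\pm$ in place of $w$. The main point of the ansatz is that $2x\partial_x+1$ is invertible on formal power series, so that no logarithms arise in solving this system.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item[(a)] Let $\alpha:\Q\to C^\infty(\partial X)$ be holomorphic. There are formal series $a=\sum E^ka_k$ and $b=\sum E^kb_k$, with $a_k,b_k:\Q\to C^\infty(\hat X)$ holomorphic, such that $a|_{x=0}=\alpha$ and every coefficient of $L_1(a,b)$ and $L_2(a,b)$ is flat at $x=0$.
\item[(b)] Let $\alpha:\Omega_U\to C^\infty(\partial X)$ be negligible. Let $G_1,G_2:\Omega_U\to C^\infty(\hat X)$ be smooth families whose Taylor coefficients at $x=0$ are negligible. There are negligible $a,b:\Omega_U\to C^\infty(\hat X)$ with $a|_{x=0}=\alpha$ and $b|_{x=0}=0$ such that $L_i(a,b)-G_i$ is flat at $x=0$ for $i=1,2$.
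\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_{j,k}$ and $b_{j,k}$ be the coefficients of $x^jE^k$. The corresponding coefficient of \eqref{eq:L1} is
\[
\Z(2j+1)b_{j,k}+2(j+1)b_{j+1,k-1}+\cdots,
\]
and that of \eqref{eq:L2} is $-2(j+1)a_{j+1,k}+\cdots$. In both cases the dots involve only $a_{j',k'}$ and $b_{j',k'}$ with $j'\leq j$ and $k'\leq k$, and in the first case they do not involve $b_{j,k}$. So we can solve by induction on $k$, finding for each $k$ in turn $b_{0,k},a_{1,k},b_{1,k},a_{2,k},\dots$. Then apply Borel's lemma in $x$ for each $k$.

(b) Now expand in $x$ only. The coefficients of $x^j$ in \eqref{eq:L1} and \eqref{eq:L2} are $2(j+1)E$ times the $(j+1)$st Taylor coefficient of $b$, and $-2(j+1)$ times that of $a$, plus terms in the Taylor coefficients of order at most $j$. Division by $E$ preserves negligibility. So the Taylor coefficients are determined recursively and are negligible. Apply Borel's lemma in the space of negligible families.
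\end{proof}

A triple $\mathbf u=(a,b,s)$ of families on $\Omega_U$, with $a,b$ valued in $C^\infty(\hat X)$ and $s$ valued in $\Sch(X)$, is \emph{admissible} if $L_1(a,b)$ and $L_2(a,b)$ are flat at $x=0$. Put
\[
\J\mathbf u=\chi x^{(n-1)/2}(aw+bw')+s,\qquad \T\mathbf u=(P-E)\J\mathbf u.
\]
Explicitly,
\begin{equation}\label{eq:T}
\T\mathbf u=-\chi g^{rr}x^{(n+3)/2}(L_1w+L_2w')+[P,\chi]\,x^{(n-1)/2}(aw+bw')+(P-E)s.
\end{equation}
So $\T$ maps regular admissible triples to regular $\Sch(X)$-valued families. It is continuous on negligible admissible triples, and it commutes with multiplication by functions of $E$. Formula \eqref{eq:T} also defines $\T$ on admissible triples of formal series, compatibly with taking the series of a regular family.

\section{Scattering at zero energy}\label{sec:zero}

Following \cite[\S4]{Sus}, we convert zero energy on $X$ into positive energy on $X_{1/2}$. Put $t=2x^{-1/2}$ and $\tilde g=xg$. Then
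\[
\tilde g=\mathrm dt^2+t^2h/4+t^{-2}C^\infty(X_{1/2};{}^{\mathrm{sc}}\mathrm{Sym}^2T^*X_{1/2})
\]
is a scattering metric on $X_{1/2}$. The covariance of the conformal Laplacian gives
\begin{equation}\label{eq:conf}
P-E=x^{(n+2)/4}\big(H-\Z-Et^2/4\big)x^{-(n-2)/4},\qquad H=\triangle_{\tilde g}+\tilde V,
\end{equation}
with $\tilde V\in t^{-2}C^\infty(X_{1/2};\R)$. We write $\tilde u=x^{-(n-2)/4}u$, so that
\[
\langle Pu_1,u_2\rangle_{L^2(g)}=\langle(H-\Z)\tilde u_1,\tilde u_2\rangle_{L^2(\tilde g)}.
\]
In this section and in \S\ref{sec:below}, unlabeled norms of functions on $X$ are those of $L^2(\tilde g)$, and $H^2$ is the Sobolev space of $\tilde g$. On the collar,
\begin{equation}\label{eq:cone}
t^{(n-1)/2}Ht^{-(n-1)/2}=-\partial_t^2+4t^{-2}\triangle_h+t^{-2}Q,
\end{equation}
where $Q$ is a polynomial of degree at most two in $\partial_t$ and $t^{-1}\partial_y$ with coefficients in $C^\infty(X_{1/2})$.

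Since $w_0^\pm\sim i\sqrt\pi(\Z r)^{1/4}e^{\pm i(\sqrt\Z t-3\pi/4)}$, the space $\W$ corresponds to
\[
t^{-(n-1)/2}\big(e^{i\sqrt\Z t}C^\infty(X_{1/2})+e^{-i\sqrt\Z t}C^\infty(X_{1/2})\big).
\]
Up to a constant phase, $S$ is thus the absolute scattering matrix of $H$ at energy $\Z$. We quote the following results. Parts (a)--(c) are due to Melrose \cite{Mel}, and (d) to Melrose and Zworski \cite{MZ}. See also \cite{HV} and \cite[Theorem 1.2]{CJ}, which include short-range potentials.

\begin{proposition}\label{prop:melrose}\leavevmode
\begin{enumerate}
\item[(a)] For $f\in\Sch(X)$ and $\alpha\in C^\infty(\partial X)$, there is a unique $u=R_0f+\Pi\alpha\in\W$ with $Pu=f$ and incoming data $\alpha$. The map $R_0$ is continuous from $\Sch(X)$ to $x^{(2n-3)/4}e^{i\sqrt\Z t}C^\infty(X_{1/2})$. If $\F f=0$, then $R_0f\in\Sch(X)$.
\item[(b)] There is a $c_0>0$ such that, if $u_1,u_2\in\W$ have data $\alpha_\pm,\beta_\pm$, then
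\[
\langle Pu_1,u_2\rangle-\langle u_1,Pu_2\rangle=-ic_0\big(\langle\alpha_+,\beta_+\rangle-\langle\alpha_-,\beta_-\rangle\big).
\]
The operator $S$ extends to a unitary operator on $L^2(\partial X)$.
\item[(c)] If $u=R_0f$, then $\|t^{-1}\tilde u\|\leq C\|t(H-\Z)\tilde u\|$.
\item[(d)] $S$ is a Fourier integral operator of order zero associated with the geodesic flow of $h/4$ at distance $\pi$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:inverse}
For $q\in\Q$, the operator $(1-qS)^{-1}$ is bounded on each $H^k(\partial X)$, $k\in\N$, and depends holomorphically on $q$.
\end{lemma}

\begin{proof}
Let $\Lambda=(1+\triangle_h)^{1/2}$. By (d), $S=e^{\pm2\pi i\Lambda}S_1$ for one choice of sign and some $S_1\in\Psi^0(\partial X)$. So all iterated commutators of $S$ with $\Lambda$ are bounded on $L^2$, and $z\mapsto e^{iz\Lambda}Se^{-iz\Lambda}$ is smooth in norm on $\R$. The same is then true with $(1-qS)^{-1}$ in place of $S$, locally uniformly in $q\in\Q$. An operator with this property is bounded on the domain $H^k$ of $\Lambda^k$. Holomorphy on $H^k$ follows from holomorphy on $L^2$ and these locally uniform bounds.
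\end{proof}

The next lemma has Euclidean precedents in \cite{DS} and \cite{Fra}. Let $\varphi_k$ be an orthonormal basis of $L^2(\partial X)$ with $\triangle_h\varphi_k=\mu_k^2\varphi_k$, $\mu_k\geq0$.

\begin{lemma}\label{lem:compact}
The operator $S+e^{-2\pi i\sqrt{\triangle_h}}$ is compact on $L^2(\partial X)$.
\end{lemma}

\begin{proof}
If $u\in\W$ has data $\alpha_\pm$, then (b) gives
\begin{equation}\label{eq:pairPi}
\langle Pu,\Pi\beta\rangle=-ic_0\langle\alpha_+-S\alpha_-,S\beta\rangle.
\end{equation}
For $u=R_0f$, (b) and (c) give $c_0\|\F f\|^2=2\Im\langle u,f\rangle\leq C\|t(H-\Z)\tilde u\|^2$. Here $(H-\Z)\tilde u$ is an arbitrary Schwartz function. So \eqref{eq:pairPi} and duality yield $\|t^{-1}\widetilde{\Pi\beta}\|\leq C\|\beta\|$. Inserting this back into \eqref{eq:pairPi}, we get
\begin{equation}\label{eq:defect}
\|\alpha_+-S\alpha_-\|\leq C\|t(H-\Z)\tilde u\|\qquad\text{for all }u\in\W.
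\end{equation}

Let $\alpha=\sum c_k\varphi_k$ be a finite sum in which every $\mu_k$ is at least $\ell\geq1$. Put
\[
\psi=t^{1/2}\sum c_ke^{-i\pi(\mu_k-1/2)}J_{2\mu_k}(\sqrt\Z t)\varphi_k,\qquad \tilde u=\chi t^{-(n-1)/2}\psi.
\]
By the large-argument expansion of $J_{2\mu}$, we have $u\in\W$ with $\alpha_-=c\alpha$ and $\alpha_+=-c\,e^{-2\pi i\sqrt{\triangle_h}}\alpha$, where $c\neq0$ is a fixed constant. Since $\int_0^\infty J_{2\mu}(z)^2z^{-1}\dd z=1/(4\mu)$, we have
\[
\|t^{-1}\psi\|^2_{L^2(\mathrm dt\,\mathrm dh)}\leq\|\alpha\|^2/(4\ell).
\]
Also $(-\partial_t^2+t^{-2}(4\triangle_h-\tfrac14)-\Z)\psi=0$. Elliptic estimates on balls of fixed radius in the cone therefore bound the $H^2$ norm of $t^{-1}t^{-(n-1)/2}\psi$ over $\operatorname{supp}\chi$ by $C\ell^{-1/2}\|\alpha\|$. By \eqref{eq:cone}, $\|t(H-\Z)\tilde u\|\leq C\ell^{-1/2}\|\alpha\|$. Now \eqref{eq:defect} shows that $S+e^{-2\pi i\sqrt{\triangle_h}}$ has norm $O(\ell^{-1/2})$ on the span of the $\varphi_k$ with $\mu_k\geq\ell$.
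\end{proof}

\section{Quasimodes}\label{sec:quasi}

\begin{proposition}\label{prop:quasi}
Let $U\Subset\Q$ be open, and let $E_0$ be small, independently of $f$. For each $f\in\Sch(X)$, there is a regular admissible triple $\mathbf u$ on $\Omega_U$ such that $f-\T\mathbf u$ is negligible in $\Sch(X)$. Moreover,
\[
\J\mathbf u=R_0f+q\,\Pi(1-qS)^{-1}\F f+O(|E|)\quad\text{in }\Sch'(X).
\]
\end{proposition}

\begin{proof}
We first solve the problem modulo $E$, for any holomorphic $f:\Q\to\Sch(X)$. By Lemma \ref{lem:inverse},
\[
\alpha(q)=(1-qS)^{-1}\F f(q)
\]
is holomorphic with values in $C^\infty(\partial X)$. Take the series $a,b$ given by Lemma \ref{lem:formal}(a), and put
\[
u=\chi x^{(n-1)/2}(a_0w_0+b_0w_0'),\qquad w_0=w_0^++q\,w_0^-.
\]
Then $Pu\in\Sch(X)$. Near $x=0$, $(w_0^\pm)'/w_0^\pm$ lies in $x^{1/2}C^\infty(X_{1/2})$. So $u\in\W$, with outgoing data $\alpha$ and incoming data $q\alpha$. By the uniqueness in Proposition \ref{prop:melrose}(a), $u=R_0Pu+q\Pi\alpha$. Comparing outgoing data gives
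\begin{equation}\label{eq:Fonto}
\F Pu=\alpha-qS\alpha=\F f.
\end{equation}
Hence $s=R_0(f-Pu)$ is Schwartz, and it is holomorphic in $q$. The formal triple $(a,b,s)$ is admissible, and $\T(a,b,s)=P(u+s)=f$ modulo $E$. Note that
\begin{equation}\label{eq:u+s}
u+s=R_0f+q\Pi\alpha.
\end{equation}

Now let $f\in\Sch(X)$. Suppose that a formal admissible triple solves $\T\mathbf u=f-E^kf_k(q)$ modulo $E^{k+1}$. Apply the previous step to $f_k$, multiply the resulting triple by $E^k$, and add it to $\mathbf u$. By induction we obtain a formal admissible triple with $\T\mathbf u=f$ as a formal series.

Choose regular families $a,b,s$ with these series. Then $L_i(a,b)$ is regular, and each coefficient in its series is flat at $x=0$. So its Taylor coefficients at $x=0$ are negligible. By Lemma \ref{lem:formal}(b), a negligible correction to $a$ and $b$ makes the triple admissible. Then $\T\mathbf u$ is regular with series $f$, so $f-\T\mathbf u$ is negligible. The last assertion follows from \eqref{eq:u+s} and Proposition \ref{prop:model}(ii).
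\end{proof}

The case $q=0$ of this construction, started from an arbitrary $\alpha\in C^\infty(\partial X)$, gives $\F Pu=\alpha$ as in \eqref{eq:Fonto}. So $\F:\Sch(X)\to C^\infty(\partial X)$ is onto.

\section{The situation below zero energy}\label{sec:below}

The quasimodes rule out eigenfunctions that enter the interior. Those that stay near infinity are ruled out by comparison with an exact cone, on which \eqref{eq:conf} is the classical correspondence between the Coulomb problem and the harmonic oscillator.

\begin{proposition}\label{prop:noeig}
If $E_j\to0$ are eigenvalues of $P$ and $q(E_j)\to q_*$, then $q_*\notin\Q$.
\end{proposition}

\begin{proof}
Suppose that $q_*\in\Q$. Drop the index $j$, and write $E=-\kappa^2$. Let $\phi$ be an eigenfunction, normalized so that $v=\tilde\phi$ has $\|v\|=1$. By \eqref{eq:conf},
\begin{equation}\label{eq:osc}
(\triangle_{\tilde g}+Y)v=0,\qquad Y=\tilde V+\kappa^2t^2/4-\Z.
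\end{equation}
Pairing with $v$ gives $\|\nabla v\|+\kappa\|tv\|\leq C$. In particular, $\|\phi\|_{L^2(g)}=\|tv\|/2\leq C/\kappa$.

\emph{Step 1: $v=O(\kappa^\infty)$ in $C^\infty_{\mathrm{loc}}(X^\circ)$.} Choose an open $U\Subset\Q$ containing $q_*$. Given $f\in\Sch(X)$, take $\mathbf u$ from Proposition \ref{prop:quasi}. For $E<0$, $w$ decays exponentially, so $\J\mathbf u$ is Schwartz and $\langle\T\mathbf u,\phi\rangle=0$. Hence
\[
\langle f,\phi\rangle=\langle f-\T\mathbf u,\phi\rangle=O(\kappa^\infty).
\]
By the uniform boundedness principle, for each $N$ the sequence $\kappa^{-N}\phi$ is bounded in some negative-order Sobolev space on each compact set. Elliptic regularity proves the claim.

\emph{Step 2: $\|t^{-1}v\|_{H^2}=o(\kappa^{1/2})$.} We use a Morawetz estimate. For real $F$, equation \eqref{eq:osc} implies the virial identity
\[
4\int\operatorname{Hess}F(\nabla v,\nabla\bar v)=\int\big(\triangle_{\tilde g}^2F+2\nabla F\cdot\nabla Y\big)|v|^2.
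\]
Take $F=t-t^{1/2}$. On the exact cone, its Hessian has radial eigenvalue $t^{-3/2}/4$ and angular eigenvalues $F'/t$. Passing to $\tilde g$ changes the Hessian by $O(t^{-3})$. So $\operatorname{Hess}F\geq ct^{-3/2}\tilde g$ outside of a compact set.

The coefficient of $|v|^2$ on the right is $O(t^{-3}+\kappa^2t)$, and $\kappa^2\int t|v|^2\leq\kappa^2\|tv\|\leq C\kappa$. Using Step 1 on the compact set, we get
\[
\int t^{-3/2}|\nabla v|^2\leq C\int t^{-3}|v|^2+C\kappa.
\]
On the other hand, pairing \eqref{eq:osc} with $t^{-3/2}v$ gives
\[
\Z\int t^{-3/2}|v|^2\leq\int t^{-3/2}|\nabla v|^2+C\int t^{-7/2}|v|^2+C\kappa.
\]
The terms with $t^{-3}$ and $t^{-7/2}$ are absorbed on the left for large $t$, and are controlled by Step 1 elsewhere. Thus $\int t^{-3/2}|v|^2\leq C\kappa$.

For any fixed $t_1$, it follows that $\|t^{-1}v\|^2\leq Ct_1^{-1/2}\kappa+O(\kappa^\infty)$, with $C$ independent of $t_1$. So $\|t^{-1}v\|^2=o(\kappa)$. Finally, by elliptic regularity and \eqref{eq:osc},
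\[
\|t^{-1}v\|_{H^2}\leq C\big(\|t^{-1}v\|+\kappa^2\|tv\|\big)=o(\kappa^{1/2}).
\]

\emph{Step 3: comparison with an oscillator.} By Lemma \ref{lem:compact}, $1+q_*e^{-2\pi i\sqrt{\triangle_h}}$ is Fredholm. So we can choose $\lambda_k\geq1$, equal to $\mu_k$ for all but finitely many $k$, such that
\[
\inf_k|1+q_*e^{-2\pi i\lambda_k}|>0.
\]
Since $e^{i\pi\Z/\kappa}\to q_*$, for small $\kappa$ the numbers $\lambda_k+\frac12-\Z/2\kappa$ stay a fixed distance away from the integers.

On $L^2(\R^+,\mathrm dt)$, the operator
\[
H_k=-\partial_t^2+\frac{4\lambda_k^2-\frac14}{t^2}+\frac{\kappa^2t^2}{4}
\]
has an orthonormal eigenbasis $e_{k,l}$, $l\in\N$, with eigenvalues $\epsilon_{k,l}=2\kappa(l+\lambda_k+\frac12)$. By the choice of $\lambda_k$, we have $\sum_l(\epsilon_{k,l}-\Z)^{-2}\leq C\kappa^{-2}$, uniformly in $k$. Differentiating $\epsilon_{k,l}$ in $\lambda_k$ (the Hellmann--Feynman formula) gives
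\[
\|t^{-1}e_{k,l}\|^2=\frac{\kappa}{4\lambda_k}\leq\kappa.
\]

Write $\chi t^{(n-1)/2}v=\sum_k\psi_k(t)\varphi_k$, and put $\gamma_k=(H_k-\Z)\psi_k$. Then
\[
\|\psi_k\|^2=\sum_l\frac{|\langle t\gamma_k,t^{-1}e_{k,l}\rangle|^2}{(\epsilon_{k,l}-\Z)^2}\leq C\kappa^{-1}\|t\gamma_k\|^2.
\]
The sequence $\lambda_k^2-\mu_k^2$ is bounded. So \eqref{eq:cone}, \eqref{eq:osc}, and Step 2 give
\[
\sum_k\|t\gamma_k\|^2\leq C\|t^{-1}v\|_{H^2}^2=o(\kappa).
\]
Hence $\|\chi v\|\to0$. But $\|(1-\chi)v\|\to0$ by Step 1, and $\|v\|=1$. This is a contradiction.
\end{proof}

Theorem \ref{thm:seaton}(a) follows, since $\Sigma$ is $1$-periodic and the unit circle is compact.

\begin{corollary}\label{cor:dist}
If $U\Subset\Q$ and $E_0$ is small, then $\Omega_U$ contains no eigenvalue of $P$, and $\dist(E,\spec P)\geq c|E|^{3/2}$ for $E\in\Omega_U$ with $\Re E\leq0$.
\end{corollary}

\begin{proof}
Choose an open $U'$ with $U\Subset U'\Subset\Q$. By Proposition \ref{prop:noeig}, no sufficiently small eigenvalue $E'$ has $q(E')\in U'$. Since $\partial_Eq=O(|E|^{-3/2})$, the conditions $E\in\Omega_U$, $\Im E'\geq0$, and $|E'-E|\leq c|E|^{3/2}$ imply $q(E')\in U'$ if $c$ is small. Also $\dist(E,[0,\infty))=|E|$ when $\Re E\leq0$.
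\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Fix $U$ as in Theorem \ref{thm:main}. Take $E_0$ so small that Corollary \ref{cor:dist} applies and $\Omega_U$ contains every $E$ with $0<|E|<E_0$ and $0\leq\arg E\leq\pi/2$.

\subsection{Removing the error}

The following is our only use of Sussman's resolvent estimates.

\begin{proposition}[{\cite[Theorem 1.2 and Proposition 6.3]{Sus}}]\label{prop:input}
For $f\in\Sch(X)$, the function $e^{-i\Phi}x^{-(n-1)/2}R(E+i0)f$ is smooth on $(0,E_0]\times X$. Each of its derivatives is bounded by $CE^{-M}$ times a Schwartz seminorm of $f$, for some $C$ and $M$.
\end{proposition}

Indeed, the cited results say that $f\mapsto u_0$ is continuous from $\Sch(X)$ to the polyhomogeneous space described before Corollary \ref{cor:smooth}. That space has index set $\N$ at bf. So each derivative in $(E,x,y)$ of one of its elements costs at most a power of $1/E$.

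\begin{lemma}\label{lem:axis}
If $f_0:\Omega_U\to\Sch(X)$ is negligible, then there is a negligible admissible triple $\mathbf u$ with $\T\mathbf u=f_0$ on $(0,E_0)$.
\end{lemma}

\begin{proof}
Work first on the real interval $(0,E_0)$. By Proposition \ref{prop:input} and the Leibniz rule,
\[
R(E+i0)f_0(E)=e^{i\Phi}x^{(n-1)/2}c,
\]
with $c$ negligible in $C^\infty(X)$. By Proposition \ref{prop:model}(iii), $e^{-i\Phi}w$ and $e^{-i\Phi}w'$ are smooth down to $x=0$, and each of their derivatives is bounded by a power of $1/E$. The same bounds hold for the reciprocal of $e^{-i\Phi}w|_{x=0}$, if $E_0$ is small. So
\[
\alpha=\big(c/(e^{-i\Phi}w)\big)\big|_{x=0}
\]
is negligible.

Let $\vartheta$ be a smooth function of $\arg E$, equal to $1$ near $0$ and supported in $[0,\pi/3)$. Extend $\alpha$ to $\Omega_U$ as $\vartheta\cdot\alpha(\Re E)$. Take $a,b$ from Lemma \ref{lem:formal}(b), with $G_1=G_2=0$. On $(0,E_0)$, put
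\[
s=R(E+i0)f_0-\chi x^{(n-1)/2}(aw+bw')=e^{i\Phi}x^{(n-1)/2}c_1.
\]
Then $c_1$ is negligible in $C^\infty(X)$ and vanishes at $x=0$, and $(P-E)s$ is Schwartz.

Suppose that $c_1=x^j\gamma(y)+O(x^{j+1})$ with $j\geq1$. Since $\Phi'=\sqrt p$, \eqref{eq:L} gives
\[
e^{-i\Phi}L(e^{i\Phi}c_1)=-2ij\sqrt E\,x^{j+1}\gamma+O(x^{j+2}),
\]
and so $\gamma=0$. Thus $c_1$ is flat at $x=0$. The derivatives of $\Phi$ in $(E,x)$ are bounded by powers of $1/x$, uniformly down to $E=0$. So $s$ is negligible in $\Sch(X)$. Extend it as $\vartheta\cdot s(\Re E)$, and take $\mathbf u=(a,b,s)$.
\end{proof}

\begin{proposition}\label{prop:error}
If $f_0:\Omega_U\to\Sch(X)$ is negligible, then there is a negligible admissible triple $\mathbf u$ with $\T\mathbf u=f_0$ on all of $\Omega_U$.
\end{proposition}

\begin{proof}
Let $\tau=\Im E$. Define $f_j$ and $\mathbf u_j$ recursively as follows. Given a negligible $f_j$, take $\mathbf u_j$ from Lemma \ref{lem:axis}, and put
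\[
f_{j+1}=\tau^{-1}\vartheta\cdot(f_j-\T\mathbf u_j).
\]
This is negligible, by Taylor's formula in $\tau$. Near the positive real axis, for every $J$,
\[
f_0=\T\sum_{j<J}\tau^j\mathbf u_j+\tau^Jf_J.
\]

If $\epsilon_j\to0$ fast enough, then $\mathbf u_*=\sum_j\tau^j\chi_0(\tau/\epsilon_j)\mathbf u_j$ converges in the Fr\'echet space of negligible admissible triples. The family $f_*=f_0-\T\mathbf u_*$ is then negligible, and it is flat along $(0,E_0)$. By Taylor's formula, all of its derivatives are $O(\tau^\infty)$ in $\Sch(X)$, uniformly in $\{\Re E>0\}$.

Put $s_*=R(E)f_*$ off the positive real axis, and $s_*=0$ on it. We have $\dist(E,\spec P)\geq\tau$ everywhere, and $\dist(E,\spec P)\geq c|E|^{3/2}$ for $\Re E\leq0$ by Corollary \ref{cor:dist}. Since $\partial_E^jR(E)=j!\,R(E)^{j+1}$, the bound \eqref{eq:crude} shows that $s_*$ is smooth and negligible in $\Sch(X)$. Take $\mathbf u=\mathbf u_*+(0,0,s_*)$.
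\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The absence of eigenvalues is in Corollary \ref{cor:dist}. Propositions \ref{prop:quasi} and \ref{prop:error} give a regular admissible triple $\mathbf u$ with $(P-E)\J\mathbf u=f$ exactly. For $E\notin[0,\infty)$, $w$ decays exponentially, so $\J\mathbf u\in L^2$ and $\J\mathbf u=R(E)f$. Letting $\Im E\to0^+$ gives the same identity for $E>0$. Absorbing $\chi$ into $a$ and $b$ yields \eqref{eq:main}, and \eqref{eq:leading} follows from Proposition \ref{prop:quasi}.

For the last assertion, suppose that $U$ contains a point outside $\Q$. That point is $e^{2\pi i\mu}$ for some $\mu\in\Sigma$. Theorem \ref{thm:seaton}(b) then gives arbitrarily small eigenvalues with $q(E)\in U$. Its proof, in \S\ref{subsec:seaton}, uses only \eqref{eq:leading}.
\end{proof}

\subsection{Smoothness at tf}

\begin{proof}[Proof of Corollaries \ref{cor:sector} and \ref{cor:smooth}]
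In a sector $\arg E\leq\pi-\epsilon$, \eqref{eq:Imnu} shows that $q$ is negligible. So $\phi_k(q(E))-\phi_k(0)$ is negligible for each coefficient in \eqref{eq:regular}. This proves Corollary \ref{cor:sector}.

For Corollary \ref{cor:smooth}, only a neighborhood of $E=0$ is at issue, since smoothness for $E>0$ is part of \cite[Theorem 1.2]{Sus}. The functions $E$, $x$, and $x/\varrho_{\mathrm{tf}}^2$ are smooth on $\Xres$. So is
\[
\rho/\varrho_{\mathrm{tf}}=(1-a_{00}Ex/\varrho_{\mathrm{tf}}^2)^{1/2},
\]
which is also positive. Hence $\varepsilon$ and $\theta$ are smooth. By Proposition \ref{prop:model}(iii),
\[
m_0=e^{-i\Phi}\varrho_{\mathrm{tf}}^{1/2}w
\]
is smooth on $\Xres$ near $E=0$ and constant on tf. Since $x\partial_x$ lifts to a smooth vector field,
\[
m_1=e^{-i\Phi}\varrho_{\mathrm{tf}}^{1/2}w'=i\rho\,m_0-x^2\partial_xm_0+\frac{\Z x^2}{4\varrho_{\mathrm{tf}}^2}m_0
\]
is smooth and vanishes on tf. Now
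\[
u_0=a\,m_0+b\,m_1+e^{-i\Phi}x^{-(n-1)/2}\varrho_{\mathrm{tf}}^{1/2}s.
\]
By Corollary \ref{cor:sector}, $a$ and $b$ are smooth on $[0,E_0)\times X$, and the last term lies in $C^\infty([0,E_0);\Sch(X))$. So $u_0$ is smooth.

On tf, $u_0$ is a constant multiple of $a|_{E=0,\,x=0}$, which depends on $y$ alone. On bf, $\sigma$ and $y$ are smooth coordinates. This proves the last claim.
\end{proof}

\subsection{Existence of eigenvalues}\label{subsec:seaton}

\begin{proof}[Proof of Theorem \ref{thm:seaton}(b)]
Let $\mu\in\R$. Suppose that, for some $\delta\in(0,1)$ and infinitely many $k$, no eigenvalue $E$ has $|\nu(E)-k-\mu|<\delta$. We show that $e^{2\pi i\mu}\in\Q$. All limits below are along these $k$.

Near infinity, $\nu(E)$ has a holomorphic inverse $E(\nu)=-\Z^2/4\nu^2+O(\nu^{-4})$, which is real for real $\nu$. For fixed $\eta\in(0,1]$, put $E_{k,\eta}=E(k+\mu+i\eta)$ and $d_k=\Z^2/2k^3$. Then $q(E_{k,\eta})=q_\eta:=e^{2\pi i\mu-2\pi\eta}$, and for large $k$,
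\[
\Im E_{k,\eta}=(1+o(1))\,\eta d_k,\qquad |E_{k,\eta}-E_{k,1}|\leq2d_k,\qquad \dist(E_{k,\eta},\spec P)\geq\delta d_k/2.
\]
So the resolvent identity gives
\begin{equation}\label{eq:compare}
\|R(E_{k,\eta})f\|_{L^2(g)}\leq(1+4/\delta)\,\|R(E_{k,1})f\|_{L^2(g)}.
\end{equation}

Let $f\in\Sch(X)$, and put $\alpha_\eta=(1-q_\eta S)^{-1}\F f$. By \eqref{eq:leading}, $R(E_{k,\eta})f$ converges in $\Sch'(X)$ to the solution $u\in\W$ of $Pu=f$ with outgoing data $\alpha_\eta$ and incoming data $q_\eta\alpha_\eta$. Therefore, by Proposition \ref{prop:melrose}(b),
\[
\Im E_{k,\eta}\,\|R(E_{k,\eta})f\|^2_{L^2(g)}=\Im\langle R(E_{k,\eta})f,f\rangle\longrightarrow\frac{c_0}{2}(1-e^{-4\pi\eta})\|\alpha_\eta\|^2.
\]
The ratio $(1-e^{-4\pi\eta})/\eta$ is bounded above and below on $(0,1]$. So \eqref{eq:compare} gives
\[
\|\alpha_\eta\|\leq C\|\alpha_1\|\leq C'\|\F f\|,
\]
with $C'$ independent of $\eta$ and $f$. Since $\F$ is onto $C^\infty(\partial X)$, we get $\|(1-q_\eta S)^{-1}\|\leq C'$ for all $\eta\in(0,1]$. Letting $\eta\to0$ shows that $1-e^{2\pi i\mu}S$ is invertible.
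\end{proof}

\appendix

\section{The model ODE}\label{ap:model}

We prove Proposition \ref{prop:model}. Its content is classical in spirit \cite{Olv,Sea}, but we need uniformity in both $r$ and $\arg E$. The formulas quoted for special functions are in \cite[Chapters 10 and 13]{DLMF}. Since \eqref{eq:w} is holomorphic across the positive real axis, it suffices to prove (i) and (ii) uniformly for $E\notin[0,\infty)$.

For such $E$ and for $\xi\in\R$, put
\[
I(\xi)=\int_\xi^\infty\frac{\mathrm d\xi_1}{\xi_1^2-E},\qquad G=e^{i\zeta I}.
\]
Then $G(+\infty)=1$, and $G(-\infty)=e^{i\pi\zeta/\kappa}=q$. Also,
\begin{equation}\label{eq:G}
(\xi^2-E)\,\partial_\xi G=-i\zeta G.
\end{equation}
We claim that
\begin{equation}\label{eq:fourier}
w=\int_\R e^{ir\xi}\,\partial_\xi G\dd\xi.
\end{equation}
Indeed, the integral is an $L^2$ function of $r$, equals $1-q$ at $r=0$, and by \eqref{eq:G} solves the ODE in \eqref{eq:w} for $r>0$. Since $W_{\nu,1/2}(0)=1/\Gamma(1-\nu)$, the integral equals $(1-q)\Gamma(1-\nu)W_{\nu,1/2}(2\kappa r)$ when $\nu\notin\N$. This is $w$, by the reflection formula, and the case $\nu\in\N$ follows by continuity.

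Next,
\[
\Im\frac{\zeta}{\xi^2-E}=\frac{(\Z-a_{00}\xi^2)\Im E}{|\xi^2-E|^2}.
\]
This is nonnegative when $a_{00}\xi^2\leq\Z$, and it is $O(\xi^{-2})$ elsewhere. So $|G|\leq C$, uniformly in $\xi$ and $E$.

\begin{proof}[Proof of (i)]
Regard $\zeta$ temporarily as an independent variable, so that $\partial_\zeta^jG=(iI)^jG$. With $\sigma=\sqrt E$,
\[
|I|\leq C|E|^{-1/2}\Big(1+\Big|\log\Big|\frac{\xi+\sigma}{\xi-\sigma}\Big|\Big|\Big),
\]
and each power of the logarithm is uniformly integrable on $[-2,2]$. Split \eqref{eq:fourier} using $\chi_0(\xi)$, and integrate the inner piece by parts once. In the outer piece, use $\partial_\xi\partial_\zeta^jG=O(|E|^{-j/2}\xi^{-2})$. The result is $\partial_\zeta^jw=O(r|E|^{-j/2})$.

The ODE, differentiated in $\zeta$, then bounds $\partial_r^2\partial_\zeta^jw$. Interpolation bounds $\partial_r\partial_\zeta^jw$, and the ODE bounds the higher $r$-derivatives. Finally, $w$ depends only on $\kappa r$ and $\zeta/\kappa$. So at fixed $\zeta$ we have $2E\partial_Ew=(r\partial_r-\zeta\partial_\zeta)w$, which bounds the $E$-derivatives.
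\end{proof}

\begin{proof}[Proof of (ii)]
Put $\epsilon=|E|^{1/4}$, and split \eqref{eq:fourier} using $\chi_0(\xi/\epsilon)$. The inner piece is $\int\varphi G\dd\xi$, where $\varphi=-\partial_\xi(\chi_0(\xi/\epsilon)e^{ir\xi})$. By \eqref{eq:G},
\[
\int\varphi G\dd\xi=-\frac i\zeta\int\partial_\xi\big((\xi^2-E)\varphi\big)\,G\dd\xi.
\]
Each use of this identity gains a factor $O(r\epsilon)$. So the inner piece is $O(r^{N+1}\epsilon^N)$ for every $N$.

For $|\xi|\geq\epsilon$, put
\[
I_0=\sum_{j\geq0}\frac{E^j}{(2j+1)\xi^{2j+1}}.
\]
Then $G=e^{i\zeta I_0}$ for $\xi>0$, and $G=q\,e^{i\zeta I_0}$ for $\xi<0$. The function $\partial_\xi e^{i\zeta I_0}$ is holomorphic in $E$ and $O(\xi^{-2})$ on the disc $|E|\leq c\min\{1,|\xi|^3\}$. Its Taylor coefficients have the form $e^{i\Z/\xi}\xi^{-2}p_k(1/\xi)$, where the $p_k$ are polynomials and $p_0=-i\Z$. By Cauchy's estimates, the Taylor remainder after $M$ terms is
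\[
O\big(|E|^M(1+|\xi|^{-3M})\,\xi^{-2}\big).
\]
It therefore contributes $O(|E|^{(M-1)/4})$ to the outer piece.

Define
\[
w_k^\pm(r)=\int_{\pm\xi>0}e^{ir\xi+i\Z/\xi}\,\xi^{-2}p_k(1/\xi)\dd\xi,
\]
as an oscillatory integral at $\xi=0$. Inserting the factor $1-\chi_0(\xi/\epsilon)$ changes this by $O(r^{N'}\epsilon^N)$, for every $N$ and some $N'$. This follows from the same integration by parts, using $e^{i\Z/\xi}=(i\xi^2/\Z)\partial_\xi e^{i\Z/\xi}$. The formula
\[
\int_0^\infty e^{ir\xi+i\Z/\xi}\,\xi^{-l-1}\dd\xi=\pi i^{l+1}(r/\Z)^{l/2}H_l^{(1)}(2\sqrt{\Z r})
\]
and its complex conjugate show that $w_0^\pm$ are the functions of \S1, and that all derivatives of $w_k^\pm$ are polynomially bounded.

So far we have shown that the remainder $D_M=w-\sum_{k<M}E^k(w_k^++qw_k^-)$ is $O(|E|^{(M-1)/4}r^{M'})$. By (i), its derivatives of order $j+1$ are $O(|E|^{-N_j}r^{M'})$ for a possibly larger $M'$, where $N_j$ does not depend on $M$. On half-balls of radius $\delta$ in $(E,r)$,
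\[
\sup|\nabla^jD_M|\leq C\big(\delta^{-j}\sup|D_M|+\delta\sup|\nabla^{j+1}D_M|\big).
\]
Take $\delta=|E|^{N+N_j+2}$, and then take $M$ large.
\end{proof}

\begin{proof}[Proof of (iii)]
For $E=\sigma^2>0$ we have $\nu=i\zeta/2\sigma$. The Laplace integral
\[
\Gamma(1-\nu)W_{\nu,1/2}(z)=ze^{-z/2}\int_0^\infty e^{-z\lambda}\lambda^{-\nu}(1+\lambda)^\nu\dd\lambda,
\]
with $z=-2i\sigma r$ and $\xi=\sigma(1+2\lambda)$, gives the oscillatory integral
\[
w=-ir(1-q)\int_\sigma^\infty e^{i\phi(\xi)}\dd\xi,\qquad \phi(\xi)=r\xi+\frac{\zeta}{2\sigma}\log\frac{\xi+\sigma}{\xi-\sigma}.
\]
The phase has a single critical point, at $\xi=\rho$, and $\phi(\rho)=\Phi$. Substitute $\xi^2=E+\zeta xe^v$. Then $\xi=\rho D$, where $D=(1-\theta+\theta e^v)^{1/2}$, and
\[
w=-\frac{i(1-q)}{\varepsilon}\,e^{i\Phi}\int_\R e^{i\psi(v,\theta)/\varepsilon}\,\frac{e^v}{D}\dd v,\qquad \psi(v,\theta)=\int_0^v\frac{e^{v_1}-1}{D(v_1,\theta)}\dd v_1.
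\]

For every $\theta\in[0,1]$, the only critical point of $\psi$ is $v=0$, where $\psi=0$ and $\partial_v^2\psi=1$. By stationary phase with parameters, the part of the integral cut off by $\chi_0(v)$ is $\varepsilon^{1/2}$ times a smooth function of $(\varepsilon,\theta)$. That function equals $\sqrt{2\pi}\,e^{i\pi/4}$ at $\varepsilon=0$.

It remains to show that the rest of the integral is smooth, and flat at $\varepsilon=0$. On $|v|\geq1$, let $K=|\partial_v\psi|=|e^v-1|/D$. Then $K\geq ce^{v/2}$ for $v\geq1$, and $K\asymp1/D\geq1$ for $v\leq-1$. The function $\beta=\theta e^v/D^2\in[0,1]$ satisfies $\partial_v\log D=\beta/2$ and $\partial_v\beta=\beta(1-\beta)$. Also $\partial_\theta\log D=(e^v-1)/2D^2=O(K^2)$. Consequently,
\[
|\partial_\theta^j\partial_v^kD^{\pm1}|\leq CD^{\pm1}K^{2j},\qquad |\partial_\theta^j\psi|\leq C|v|K^{M_j}
\]
for some $M_j$. Each integration by parts with $(\varepsilon/i\partial_v\psi)\partial_v$ therefore gains a factor $\varepsilon/K$.

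After $N$ integrations by parts, any given derivative in $(\varepsilon,\theta)$ of the integrand is
\[
O\big((\varepsilon/K)^{N-M}|v|^Me^v\big)
\]
for bounded $\varepsilon$, where $M$ does not depend on $N$. For large $N$ this is integrable in $v$, uniformly in $\theta$, and the integral is $O(\varepsilon^{N-M})$. This proves (iii).
\end{proof}

\end{document}
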